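# Sharp anti-concentration of Rademacher sums in Hilbert space

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X=\sum_{i=1}^n\varepsilon_iv_i$, where the $\varepsilon_i$ are independent uniform signs and the $v_i$ lie in a real Hilbert space. Put $\sigma^2=\sum\|v_i\|^2>0$. Let $f(y)$ be the infimum of $\mathbb P(\|X\|\ge y\sigma)$ over real coefficients. Let $f_H(y)\le f(y)$ be the infimum over all Hilbert spaces.

### Known results

Hollom and Portier [HP], building on Dvořák and Klein [DK], determined $f$ by a computer-assisted argument. This proved conjectures of Hitczenko–Kwapień and of Lowther [L].

| $y$ | $(0,\frac1{\sqrt7}]$ | $(\frac1{\sqrt7},\frac1{\sqrt5}]$ | $(\frac1{\sqrt5},\frac1{\sqrt3}]$ | $(\frac1{\sqrt3},\frac2{\sqrt6}]$ | $(\frac2{\sqrt6},1]$ |
|---|---|---|---|---|---|
| $f(y)$ | $1/2$ | $29/64$ | $3/8$ | $1/4$ | $7/32$ |

The vector problem at $y=1$ goes back to Ben-Tal, Nemirovski and Roos [BNR]. Veraar [V] proved $f_H(1)\ge(2\sqrt3-3)/15\approx0.031$. The best bound I know of is $f_H(1)\ge(1-\sqrt{1-e^{-2}})/2\approx0.035$, due to Dvořák and Klein. They asked whether $7/32$ remains valid in the plane, or in every dimension [DK, §7].

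### New results

Define
$$q(k)=4^{-k}\binom{2k+1}{k},\qquad V_k=\begin{cases}\frac32k+\frac43,&k=1,2,3,\\ 2k-1,&k\ge4.\end{cases}$$

**Theorem 1.** In any Hilbert space, if $\max_i\|v_i\|\le r$ and $\sigma^2>V_kr^2$, then for every point $x$,
$$\mathbb P(\|X-x\|\le r)\le q(k).$$

This is optimal for every value of $\sigma^2/r^2>7$. Indeed, if $2k-1<\sigma^2/r^2\le2k+1$, then $2k+1$ equal real coefficients and $x=0$ give equality.

**Theorem 2.**

(a) In every Hilbert space,
$$\mathbb P\bigl(\|X\|\ge\sigma/\sqrt7\bigr)\ge\tfrac12,$$
and both constants are optimal. More generally, $f_H=f$ on
$$\bigl(0,\sqrt{6/35}\,\bigr]\ \cup\ \bigl(1/\sqrt5,\sqrt{3/13}\,\bigr]\ \cup\ \bigl(1/\sqrt3,\sqrt{6/17}\,\bigr].$$

(b) Let $k\ge4$ and $1/\sqrt{2k+1}<y\le1/\sqrt{2k-1}$. In every nonzero Hilbert space,
$$\min\bigl\{\mathbb P(\|X\|\ge y\sigma):\ \max_i\|v_i\|<y\sigma\bigr\}=1-q(k).$$

Part (a) extends the whole first step of the Hollom–Portier staircase, and an initial part of each of the next three, to all dimensions with no loss.

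Part (b) strengthens their theorem already for real coefficients. Their value $1/2$ can occur only when some coefficient is at least $y\sigma$. Otherwise the staircase $\frac14,\frac38,\frac{29}{64}$ continues with infinitely many sharp steps $\frac{65}{128},\frac{281}{512},\dots$

The last step does not extend to vectors. There we more than double the known lower bound.

**Theorem 3.** We have
$$0.073<\frac{2-\sqrt2}{8}\le f_H(1)\le\frac{47}{256}.$$
Moreover, an example in the plane gives $f_H(y)\le3/16<f(y)$ for $2/\sqrt5<y\le1$.

I do not determine $f_H$ on the rest of $(0,1]$. The proofs use no computer search and are independent of [HP]. The one external theorem needed is the following.

**Kleitman's theorem [K].** If $N$ vectors in a Hilbert space have norm greater than $1$, their random signed sum lies in any given closed unit ball with probability at most $b(N)=2^{-N}\binom N{\lfloor N/2\rfloor}$.

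We combine short vectors adaptively into long ones. Grouping small real coefficients by stopping times is used in [DK], following Montgomery-Smith [M]. Here we stop one step before a long vector appears, which leads to the convex payoff $q$.

## 2. A merging game

Scale so that $r=1$. The *weight* of a vector is its squared norm, and the weight of a family is the sum of its weights. A *list* is a finite family of vectors, each of weight at most $1$. A pair $u,v$ is *good* if $\max_\pm\|u\pm v\|>1$.

We allow two moves on a list.

* **Bank** a good pair: remove it from the list.
* **Merge** a pair that is not good: replace it by $u+v$ or $u-v$, according to a fair coin.

A *strategy* chooses moves based on the past, and eventually stops. Let $A$ be the number of pairs it banks. Adding zero vectors to a list is harmless.

**Lemma 4.** For every strategy on $v_1,\dots,v_n$, we have $\mathbb P(\|X-x\|\le1)\le\mathbb E\,q(A)$.

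*Proof.* Since $\varepsilon u+\varepsilon'v=\varepsilon(u+\varepsilon\varepsilon'v)$, we may use $\varepsilon\varepsilon'$ as the coin in a merge. Conditionally on the history, $X$ is then the sum of the listed and banked vectors with independent uniform signs.

When the strategy stops, designate in each banked pair a relative sign that gives norm greater than $1$. Reveal the relative signs of these pairs. The number $N$ of designated outcomes has conditional law $\mathrm{Bin}(A,\frac12)$. Condition also on all remaining signs except those of the resulting $N$ long vectors. Kleitman's theorem bounds the conditional probability by $b(N)$.

Let $S_m$ be a sum of $m$ independent signs, so that $b(m)=\mathbb P(S_m\in\{0,1\})$. For an independent $N\sim\mathrm{Bin}(a,\frac12)$, the variable $S_N$ has the law of $S_{2a}/2$. Hence $\mathbb E\,b(N)=\mathbb P(S_{2a}\in\{0,2\})=q(a)$. ∎

Merging vectors of weights $a,b$ gives weight $a+b\pm\xi$, where $|\xi|\le2\sqrt{ab}$. Both values are at most $1$, so both are at least $2(a+b)-1$. Also, every pair of weight greater than $1$ is good.

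Consequently, three vectors whose weights satisfy $2a_1+2a_2+a_3>2$ yield a banked pair with certainty. Bank the first two if they are good. Otherwise merge them and bank the result with the third.

Call such a triple, or a good pair, a *block*. If a list has no good pair, all its pairs have weight at most $1$, so all its triples have weight at most $3/2$. In particular, a list containing a block contains one of weight at most $2$.

### The payoff

Put $\Delta_i=q(i)-q(i+1)=q(i)/(2i+4)$. The ratios $\Delta_{i+1}/\Delta_i=(2i+3)/(2i+6)$ increase and are at least $1/2$. The first values are
$$1024\,q(i)=1024,\ 768,\ 640,\ 560,\ 504,\ 462,\ 429\qquad(i=0,\dots,6).$$
For $1\le j\le k$ put $z_{k,j}=1/2$, with the exceptions
$$z_{4,1}=0.75,\quad z_{4,2}=0.73,\quad z_{4,3}=0.7,\quad z_{4,4}=0.65,\quad z_{3,2}=2/3.$$

**Lemma 5.** Let $A$ be a nonnegative integer random variable.

(a) If $\mathbb E\,q(A)\le q(k-1)$, then $\mathbb E\,q(A+1)\le q(k)$.

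(b) If $0<z\le z_{k,j}$ and $\mathbb E z^A\le z^j$, then $\mathbb E\,q(k-j+A)\le q(k)$.

*Proof.* (a) Summing differences and using the monotonicity of the ratios gives, for all $a\ge0$,
$$q(a+1)-q(k)\le\frac{\Delta_k}{\Delta_{k-1}}\bigl(q(a)-q(k-1)\bigr).$$
Take expectations.

(b) It suffices to prove
$$q(a)\le q(k)+\frac{\Delta_k}{1-z}\,(z^{a-k}-1)\qquad(a\ge k-j).$$
For $a\ge k$ this follows from $\Delta_{k+i}\ge z^i\Delta_k$. For $a=k-i$ with $1\le i\le j$, it says
$$\frac{q(k-i)-q(k)}{\Delta_k}\le z^{-1}+\dots+z^{-i}.$$
This holds for $z\le1/2$ by the ratio bound.

For $k=4$ and $i=1,2,3,4$, the left sides are $\frac43,\frac{68}{21},\frac{44}7,\frac{260}{21}$. At $z=z_{4,i}$ the right sides are at least $\frac43,\ 3.24,\ 6.38,\ 13.1$, and $z_{4,j}\le z_{4,i}$. For $(k,j)=(3,2)$ the inequalities are $\frac{10}7\le\frac32$ and $\frac{26}7\le\frac{15}4$. ∎

## 3. Two strategies

### Lists with few large vectors

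We use four parameter pairs $(\theta,\rho)$. Each satisfies
$$\cos\sqrt{2\theta}\ \ge\ 1-\theta+\theta^2/6-\theta^3/90\ \ge\ e^{-\rho\theta}.\tag{1}$$

| $\theta$ | $\rho$ | polynomial is at least | $e^{-\rho\theta}$ is at most |
|---|---|---|---|
| 0.21 | 1.08 | 0.7972 | 0.7971 |
| 0.25 | 1.1 | 0.7602 | 0.7596 |
| 0.3 | 1.12 | 0.7147 | 0.71463 |
| 0.45 | 29/24 | 0.5827 | 0.5806 |

**Lemma 6.** Take one of these pairs, let $s\ge0$, and put $z=e^{-(\rho+s)\theta}$. Consider a list of weight $W$ such that either

1. at most two vectors have weight greater than $s$; or
2. $s=1/3$ and the list contains no block.

Then some strategy satisfies $\mathbb E z^A\le e^{-\theta(W-\rho)}$. In particular,
$$\mathbb E z^A\le z^j\quad\text{whenever}\quad W\ge js+(j+1)\rho.\tag{2}$$

*Proof.* Let $\varphi(y)=\cos\sqrt{2\theta y}$. It is convex on $[0,4]$, because $\sin t/t$ decreases on $[0,\pi]$. On $[0,1]$ it satisfies $e^{-\rho\theta}\le\varphi(y)\le e^{-\theta y}$. By convexity and the cosine addition formula, a merge of weights $y,b$ satisfies
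$$\mathbb E\,\varphi(y+b\pm\xi)\le\mathbb E\,\varphi\bigl((\sqrt y\pm\sqrt b)^2\bigr)=\varphi(y)\varphi(b)\le\varphi(y)e^{-\theta b}.\tag{3}$$

*Hypothesis 1.* Order the list so that only its first and last vectors can have weight greater than $s$. Scan it while holding a vector $G$, initially $0$. If $G$ and the next vector form a good pair, bank them and reset $G=0$. Otherwise merge the next vector into $G$. The first step is always a merge.

Let $t$ be the unscanned weight and $A'$ the number of pairs banked so far. Put
$$\Psi=z^{A'}\varphi(\|G\|^2)e^{-\theta t}.$$
By (3), a merge does not increase $\Psi$ in expectation. Banking with a vector of weight $b\le s$ does not increase $\Psi$, since $z\le\varphi(\|G\|^2)e^{-\theta b}$. Hence $\mathbb E\Psi\le e^{-\theta W}$ just before the last step.

At that moment, the conditional expectation of $z^Ae^{-\rho\theta}$ is at most $\Psi$. If the last step merges, this follows from (3). If it banks, it follows from $e^{-\rho\theta}\le\varphi(\|G\|^2)$ and $z\le e^{-\theta}\le e^{-\theta t}$. This proves the bound.

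*Hypothesis 2.* We use induction on the length of the list. If at most three vectors have weight above $1/3$, place them in the first two positions and the last position. The first two vectors are not a good pair, so they are merged, and the preceding argument applies.

Otherwise let $u_1,\dots,u_4$ have weights $a_1\ge\dots\ge a_4>1/3$. There is no block, so $2a_1+2a_2+a_3\le2$. Therefore
$$a_4\le a_3\le\tfrac25,\qquad 1<\Sigma:=a_1+a_2+a_3\le\tfrac65.$$
Let $p_1\ge\dots\ge p_4$ be the weights of the four vectors $u_1\pm u_2\pm u_3$. Their sum is $4\Sigma$, so $p_1>1$.

The three ways to merge two of $u_1,u_2,u_3$ correspond to the three ways to split the four sign patterns into two classes of two. The coin selects a class. If $G$ is the merged vector and $u$ is the third vector, the weights in that class are $\|G\pm u\|^2$. The parallelogram law gives $p_1+p_2\le2+2a_1$, and so
$$2p_3\ge p_3+p_4\ge4\Sigma-2-2a_1>\tfrac43.$$

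Choose the merge with classes $\{p_1,p_4\}$ and $\{p_2,p_3\}$. In the first outcome, $G,u$ is good and we bank it. In the second, we bank $G,u$ if it is good. If it is not, we merge it, obtaining weight at least $p_3>2/3$, and bank the result with $u_4$.

Thus we surely bank one pair. We use original weight at most $6/5$ in the first outcome and at most $8/5$ in the second. Apply the induction hypothesis to the untouched vectors. The induction closes because $\rho\ge1.08$ gives
$$z\cdot\tfrac12\bigl(e^{6\theta/5}+e^{8\theta/5}\bigr)=e^{-(\rho-16/15)\theta}\cosh(\theta/5)\le e^{-\theta/75+\theta^2/50}\le1.\qquad∎$$

The next table records every combination of (2) and Lemma 5(b) that we need; $d\ge0$ is a parameter. In each row $z\le z_{k,j}$. So a list that satisfies a hypothesis of Lemma 6 and has at least the stated weight admits a strategy with $\mathbb E\,q(k-j+A)\le q(k)$.

| Row | $(k,j)$ | $\theta$ | $s$ | $-\ln z\ge$ | $-\ln z_{k,j}\le$ | sufficient weight |
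|---|---|---|---|---|---|---|
| 1 | any | 0.45 | $1/3$ | 0.6937 | 0.6932 | $(37j+29)/24$ |
| 2 | $(4,4);\ (4,3)$ | 0.3 | $1/3$ | 0.436 | 0.431 | $6.94;\ 5.48$ |
| 3 | $(4,2)$ | 0.25 | $1/3$ | 0.358 | 0.315 | $3.97$ |
| 4 | $(4,1)$ | 0.21 | $1/3$ | 0.296 | 0.288 | $2.5$ |
| 5 | $(4,3);\ (4,2)$ | 0.3 | $d+0.07$ | 0.357 | 0.3567 | $4.69+3d;\ 3.5+2d$ |
| 6 | $(3,2)$ | 0.45 | $d$ | 0.543 | 0.406 | $3.625+2d$ |
| 7 | $(4,2)$ | 0.25 | $d\ge1/6$ | 0.316 | 0.315 | $3.3+2d$ |

### Lists with many large vectors

Call a vector *heavy* if its weight exceeds $1/2$, and *light* otherwise. Any two heavy vectors form a good pair.

Suppose the heavy vectors $h_1,\dots,h_\ell$ have weights $1-d_i$, where $d_1\le\dots\le d_\ell$ have mean $d>0$. Suppose also that each light vector has weight at most $d$, and that the total light weight is at least $Td$.

Start with $G=h_1$ and scan the light vectors. If $G$ and the next light vector form a good pair, bank them and replace $G$ by the next heavy vector. Otherwise merge the light vector into $G$. Let $J\le\ell$ be the number of pairs banked when one of the two supplies runs out. Put $P_i=\mathbb P(J=i)$.

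For $1\le R\le\ell$, the *$R$-strategy* runs this scan, stops it early if $R$ pairs have been banked, and then banks the untouched heavy vectors in pairs. It achieves
$$A\ge\begin{cases}i+\lfloor(\ell-i-1)/2\rfloor&\text{if }J=i<R,\\ R+\lfloor(\ell-R)/2\rfloor&\text{if }J\ge R.\end{cases}\tag{4}$$

**Lemma 7.** For $1\le R\le\ell$,
$$\sum_{i=0}^{R-1}(T+R-2i-1)P_i\le R.$$

*Proof.* Let $U$ be the total weight of the light vectors merged by the $R$-strategy. In each merge, the conditional expected increase of $\|G\|^2$ equals the weight of the light vector. The number of steps is bounded, so $\mathbb EU$ is the expected sum of these increases.

The increases during the stage that starts at $h_i$ sum to at most $d_i$, because $\|G\|^2\le1$ throughout. Since the $d_i$ are nondecreasing,
$$\mathbb EU\le d\,\mathbb E\min(J+1,R).$$
If $J=i<R$, all but $i$ light vectors were merged, so $U\ge(T-i)d$. Hence
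$$\sum_{i<R}(T-i)P_i\le\sum_{i<R}(i+1)P_i+R\Bigl(1-\sum_{i<R}P_i\Bigr),$$
which rearranges to the claim. ∎

## 4. Proof of Theorem 1

By Lemma 4, it suffices to show that **every list of weight greater than $V_k$ has a strategy with $\mathbb E\,q(A)\le q(k)$.**

### The cases $k\le4$

Here $V_k=c+3k/2$, with $c=1$ for $k=4$ and $c=4/3$ for $k\le3$.

Remove disjoint blocks of weight at most $3/2$ for as long as possible. Each yields a banked pair, so we are done if there are $k$ of them. Otherwise we have removed $k-t$ blocks, where $1\le t\le k$. The remaining list has weight
$$W>c+3t/2$$
and contains no block of weight at most $3/2$. We need a strategy on it with $\mathbb E\,q(k-t+A)\le q(k)$.

Let $\ell$ be its number of heavy vectors. If $\ell\ge2t$, bank $t$ heavy pairs. So assume $\ell\le2t-1$.

**Case 1: $\ell\le1$.** Every pair has weight at most $3/2$, so no pair is good. Then every triple has weight at most $3/2$, so there is no block at all. Use hypothesis 2 of Lemma 6 with $j=t$. For $k=4$, rows 2–4 apply. For $k\le3$, row 1 applies, since $(37t+29)/24\le4/3+3t/2$ when $t\le3$.

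From now on $\ell\ge2$. Define $d_i$ and $d$ as above. Each heavy pair is good, so it has weight greater than $3/2$. Averaging over these pairs gives
$$d<1/4.$$
A light vector and $h_1$ have total weight at most $3/2$, so they are not a good pair. Hence every light vector has weight at most $d_1\le d$. The total light weight $\tau$ satisfies
$$\tau>c+3t/2-\ell+\ell d.\tag{5}$$
The right side is nonnegative because $\ell\le2t-1$ and $t\le4$. Thus $\tau>0$, and so $d>0$.

**Case 2: $\ell=2t-1\ge3$.** Here $c+3t/2-\ell=(4c+3-\ell)/4\ge(4c+3-\ell)d$. By (5) we may take $T=4c+3$. This is $7$ for $k=4$ and $25/3$ for $k=2,3$.

Use the $3$-strategy. By (4), the total $k-t+A$ is at least $k-1$ if $J\le1$, at least $k$ if $J=2$, and at least $k+1$ if $J\ge3$. Therefore
$$\mathbb E\,q(k-t+A)\le q(k+1)+(\Delta_{k-1}+\Delta_k)(P_0+P_1)+\Delta_kP_2.$$
For $k=4,3,2$, the number $1+\Delta_{k-1}/\Delta_k$ equals $\frac73,\frac{17}7,\frac{13}5$ respectively, so it is at most $T/3$. Also $1\le(T-2)/3$. Lemma 7 gives
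$$(T+2)P_0+TP_1+(T-2)P_2\le3.$$
The expectation is therefore at most $q(k+1)+\Delta_k=q(k)$.

**Case 3: $2\le\ell\le2t-2$.** Put $m=\lfloor(\ell-1)/2\rfloor$ and $j=t-m\ge2$. Consider banking in pairs the $2m$ heavy vectors of smallest weight. Their total weight is at most $2m(1-d)$. What remains has at most two vectors of weight greater than $d$, and its weight exceeds
$$c+3j/2-m/2+2md.$$
We apply hypothesis 1 of Lemma 6 to this remainder.

* If $m=0$, rows 1–4 apply as in Case 1.
* If $m=1$, then $(k,j)$ is $(4,3)$, $(4,2)$ or $(3,2)$. The weight exceeds $5+2d$, $3.5+2d$ or $23/6+2d$ respectively. Rows 5 and 6 apply, since $d<1/4$.
* If $m=2$, then $k=t=4$, $j=2$ and $\ell\in\{5,6\}$. The weight exceeds $3+4d$. Row 7 applies if $d\ge1/6$.

There remains $k=t=4$, $\ell\in\{5,6\}$, $d<1/6$. Here we use the $\ell$-strategy instead of banking heavy pairs first.

If $\ell=5$, then (5) gives $\tau>2+5d>17d$. Lemma 7 with $R=2$ and $R=5$ gives
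$$P_0+P_1\le\tfrac18,\qquad 21P_0+19P_1+17P_2+15P_3+13P_4\le5.$$
For $J=0,\dots,5$, the bounds (4) are $2,2,3,3,4,5$. Hence
$$1024\bigl(\mathbb E\,q(A)-q(5)\bigr)\le178(P_0+P_1)+98(P_2+P_3)+42P_4\le7\cdot5+\tfrac{45}8<42.$$
Since $1024(q(4)-q(5))=42$, we get $\mathbb E\,q(A)\le q(4)$.

If $\ell=6$, then $\tau>1+6d>12d$. Lemma 7 with $R=6$ gives
$$17P_0+15P_1+13P_2+11P_3+9P_4+7P_5\le6.$$
For $J=0,\dots,6$, the bounds (4) are $2,3,3,4,4,5,6$. Hence
$$1024\bigl(\mathbb E\,q(A)-q(6)\bigr)\le211P_0+131(P_1+P_2)+75(P_3+P_4)+33P_5\le12.5\cdot6=75.$$
Since $1024(q(4)-q(6))=75$, we again get $\mathbb E\,q(A)\le q(4)$.

### The cases $k\ge5$

We use induction on $k$. If the list has a block, remove one of weight at most $2$ and bank a pair from it. The rest has weight greater than $2k-3=V_{k-1}$, so the induction hypothesis and Lemma 5(a) apply.

If the list has no block, use row 1 with $j=k$. It applies because $(37k+29)/24\le2k-1$ for $k\ge5$. This proves Theorem 1. ∎

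## 5. Proof of Theorem 2

(a) Let $0<y\le V_k^{-1/2}$ and $0<r<y\sigma$, so that $\sigma^2>V_kr^2$. If some $\|v_i\|>r$, then for any values of the other signs, at most one value of $\varepsilon_i$ gives $\|X\|\le r$. Otherwise Theorem 1 applies. In both cases
$$\mathbb P(\|X\|\le r)\le\max\{\tfrac12,q(k)\}.$$
Letting $r\uparrow y\sigma$ gives $f_H(y)\ge\min\{\frac12,1-q(k)\}$. For $k=4,3,2,1$, these bounds are $\frac12,\frac{29}{64},\frac38,\frac14$. They hold for $y^2\le\frac17,\frac6{35},\frac3{13},\frac6{17}$ respectively.

Sums of $2,7,5,3$ equal real coefficients give the matching upper bounds on $f(y)$ for $y>0$, $y>1/\sqrt7$, $y>1/\sqrt5$ and $y>1/\sqrt3$ respectively.

(b) Apply Theorem 1 with $\max_i\|v_i\|\le r<y\sigma$, and let $r\uparrow y\sigma$. Equality holds for $2k+1$ equal vectors. ∎

## 6. Proof of Theorem 3

### The lower bound

The use of the cube Laplacian and of evenness follows Latała–Oleszkiewicz [LO] and Oleszkiewicz [O].

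Let $Q=\|X\|^2-\sigma^2$, a homogeneous Walsh polynomial of degree two. If $Q\equiv0$, the probability in question is $1$. Otherwise put $g=Q_+/\mathbb EQ_+$. This function is even, so its decomposition by Walsh degree is
$$g=1+g_2+g_4+g_6+\cdots.$$

Define $Lh(\varepsilon)=\frac12\sum_i\bigl(h(\varepsilon)-h(\varepsilon^{(i)})\bigr)$, where $\varepsilon^{(i)}$ has its $i$th sign flipped. The operator $L$ multiplies the part of degree $m$ by $m$. Where $Q>0$ we have $LQ_+\le LQ=2Q_+$, and elsewhere $LQ_+\le0$. Hence, pointwise,
$$\nu:=2g-Lg=2-\sum_{m\ge4}(m-2)g_m\ge0.$$

Put $w=\mathbb Eg_2^2$. Since $g_2^2$ has degree at most four, the inequalities $\mathbb E[\nu g]\ge0$ and $\mathbb E[\nu g_2^2]\ge0$ give
$$\sum_{m\ge4}\mathbb Eg_m^2\le1,\qquad \mathbb E[g_4g_2^2]\le w.$$
Write $g_2=\frac12\varepsilon^{\mathsf T}B\varepsilon$, with $B$ symmetric and zero on the diagonal. Then
$$\mathbb Eg_2^3=\operatorname{tr}B^3\le(\operatorname{tr}B^2)^{3/2}=(2w)^{3/2}.$$
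Cauchy–Schwarz with respect to the probability density $g$ yields
$$w^2=(\mathbb E[gg_2])^2\le\mathbb E[gg_2^2]=w+\mathbb Eg_2^3+\mathbb E[g_4g_2^2]\le2w+(2w)^{3/2}.$$
Thus $\sqrt w\le2+\sqrt2$, and $\mathbb Eg^2\le2+w\le8+4\sqrt2$. Finally,
$$\mathbb P(Q>0)\ge\frac{(\mathbb Eg)^2}{\mathbb Eg^2}\ge\frac{2-\sqrt2}8.$$

### The planar example

In $\mathbb C=\mathbb R^2$ take the vectors $1,1,1,e^{i\pi/3},e^{-i\pi/3}$, so that $\sigma^2=5$. The signed sum of the last two is uniform on $\{\pm1,\pm i\sqrt3\}$.

If the signed sum of the first three is $\pm1$, then $\|X\|\le2$. If it is $\pm3$, then $\|X\|>2$ with conditional probability $3/4$. Hence $\mathbb P(\|X\|>2)=3/16$. In particular, the bound $7/32$ fails already in the plane, which answers the question in [DK].

### The bound $47/256$

Take nine signs and put
$$S=\varepsilon_1+\dots+\varepsilon_4,\qquad \lambda=\tfrac14(\varepsilon_1+\varepsilon_2+\varepsilon_3-\varepsilon_4),\qquad Y=\varepsilon_5+\dots+\varepsilon_9.$$
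For large $M$, let
$$Q=M^2(S^2-4)+M\lambda(Y-5\varepsilon_9)+20\lambda^2-Y^2.$$
This function is even, has degree two and has mean zero. So $Q=\varepsilon^{\mathsf T}B\varepsilon$ for a symmetric $B$ of trace zero. For large $C$, the matrix $B+CI$ is a Gram matrix, and the corresponding vectors satisfy $\|X\|^2-\sigma^2=Q$.

There are four possibilities.

* If $|S|=4$, which has probability $1/8$, then $Q>0$.
* If $S=0$, then $Q<0$.
* If $|S|=2$ and $\lambda=0$, then $Q=-Y^2<0$.
* If $|S|=2$ and $|\lambda|=1$, which has probability $1/8$, then $Q=-5$ when $\varepsilon_5=\dots=\varepsilon_9$. Otherwise $Q$ has the sign of $\lambda(Y-5\varepsilon_9)\ne0$. So $Q\ge0$ with conditional probability $15/32$.

Therefore $\mathbb P(\|X\|\ge\sigma)=\frac18+\frac18\cdot\frac{15}{32}=\frac{47}{256}$. ∎
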